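\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cw}{\mathscr C_w}
\newcommand{\Cwv}{\mathscr C_{w,v}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cD}{\mathscr D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
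\newcommand{\cB}{\mathcal B}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\mathfrak d}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\dM}{\mathrm M}
\newcommand{\gL}{\mathsf g^{\mathrm L}}
\newcommand{\gR}{\mathsf g^{\mathrm R}}
\newcommand{\tB}{\widetilde B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ble}{\preccurlyeq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Cluster monomials in $\Cwv$]{Cluster monomials and minimal simple modules in the categories $\Cwv$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebras, Dominance order, Monoidal seeds, Quiver Hecke algebras, Richardson varieties}
\subjclass[2020]{17B37, 18N25, 13F60}

\begin{document}

\begin{abstract}
For a symmetric quiver Hecke algebra and Weyl group elements $v\le w$, Kashiwara, Kim, Oh and Park showed that the Grothendieck ring $K$ of $\Cwv$ contains a quantum cluster algebra $\cA$ with non-invertible frozen variables. We sharpen this inclusion for all pairs $(w,v)$. A simple module is a cluster monomial if and only if it is minimal, after rescaling, for the dominance relation given by the degrees of R-matrices with finitely many cluster variables. Equivalently, its dominance region is a point. As a consequence, there is an integer $m$ such that $K_{m\beta}$ contains a cluster monomial whenever $K_\beta\ne0$. Along each interior ray of the weight cone, the ranks of $\cA$ and $K$ bound each other after rescaling. We also prove that $K$ is finitely generated and Noetherian. No frozen variable is inverted.
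\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Quiver Hecke algebras} (\cite{KL09,Rou08}) categorify the halves of quantum groups. Let $R$ be a symmetric one. To Weyl group elements $v\le w$, Kashiwara, Kim, Oh and Park attached a monoidal category $\Cwv$ of graded $R$-modules (\cite{KKOP18}). Its Grothendieck ring quantizes an algebra of double invariants on the unipotent group, and a localization of this algebra is the coordinate ring of an \emph{open Richardson variety} (\cite{KKOP23}). For $v=\mathrm{id}$ one recovers the category $\Cw$ of a quantum unipotent coordinate ring.

\emph{Cluster algebras} on open Richardson varieties were constructed by Leclerc in finite $ADE$ type (\cite{Lec16}). In finite type, the coordinate rings are now known to be cluster algebras (\cite{CGGLSS25,GLSB}), and Bao and Ye showed that they are upper cluster algebras in Kac--Moody type (\cite{BY25}). In these theorems the frozen variables are inverted.

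\emph{Monoidal categorification}, in the sense of Hernandez and Leclerc (\cite{HL10}), realizes cluster monomials as real simple modules. It was established for $\Cw$ in \cite{KKKO18}. Monoidal seeds of $\Cwv$ were found by Bi (\cite{Bi26}) and by Kashiwara, Kim, Oh and Park (\cite{KKOP26}). Write $K$ for the Grothendieck ring of $\Cwv$ over $\Z[q^{\pm1/2}]$. The main theorem of \cite{KKOP26} is
\begin{equation}\label{eq:AKU}
\cA\subset K\subset\mathscr U,
\end{equation}
where $\cA$ and $\mathscr U$ are the quantum cluster algebra and the upper quantum cluster algebra with non-invertible frozen variables. The authors conjecture that $\cA=\mathscr U$.

Two questions about the first inclusion are left open: which simple modules are the cluster monomials, and how much of $K$ lies in $\cA$. The \emph{reachability conjecture} of \cite{HL10} predicts that the cluster monomials are all the real simple modules. Sakamoto recently proved this for $\Cw$ when the cluster type is acyclic (\cite{Sak26}).

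In this paper, we characterize the cluster monomials of $\Cwv$ for arbitrary $v\le w$. Let $\La(M,N)$ be the degree of the R-matrix, and let $\cY$ be a finite set of cluster variables. For simple modules $M,N$ and $n\ge1$, write $N\ble_\cY nM$ if
\[
\wt N=n\wt M,\qquad \La(Y,N)\le n\La(Y,M),\qquad \La(N,Y)\le n\La(M,Y)\qquad(Y\in\cY).
\]
Call $M$ \emph{$\cY$-minimal} if, for each $n$, only one simple module $N$ satisfies these conditions. Our main theorem (Theorem~\ref{thm:main}) says the following.
\begin{enumerate}[(i)]
\item A simple module of $\Cwv$ is a cluster monomial if and only if it is $\cY$-minimal for some finite $\cY$. Two further equivalent conditions are that its dominance region is a point, and that it is real and lies in the closure of the cluster complex.
\item For each finite $\cY$ there is $m\ge1$ such that every simple module $M$ admits a cluster monomial $L\ble_\cY mM$. In particular, $K_\beta\ne0$ implies $\cA_{m\beta}\ne0$.
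\item If $\beta$ lies in the relative interior of the weight cone of $K$, there is $m\ge 1$ with
\[
\rk\cA_{n\beta}\le\rk K_{n\beta}\le\rk\cA_{mn\beta}\qquad\text{for all }n\ge1.
\]
\end{enumerate}
We also show that, in every seed, the simple modules are indexed by the lattice points of a rational polyhedral cone. Hence $K$ is finitely generated and Noetherian (Theorem~\ref{thm:cone}).

Parts (ii) and (iii) are forms of the conjectured equality $\cA=K$ that hold for all pairs. Example~\ref{ex:D4} shows that the factor $m$ in (ii) cannot be removed, so equality itself is not available in general. We do not prove the reachability conjecture; see Remark~\ref{rem:open}.

The relation $\ble_\cY$ is a two-sided form of Qin's dominance order. Qin showed that cluster monomials dominate no other element (\cite{Qin24}). The converse is the substance of (i). Dominance regions were computed in rank two by Rupel and Stella (\cite{RS23}), and in affine type by Reading, Rupel and Stella (\cite{RRS}). To our knowledge, the converse was not known for general $\Cw$.

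The proof of (i) is convex-geometric. The invariants $\La(Y,\cdot)$ and $\La(\cdot,Y)$ are subadditive, so they map the simple modules into a polyhedral cone. The minimal modules lie on its lower faces, and modules on a common lower face commute. We join a given lower face to a known cluster variable by a path of lower edges. Each edge is then crossed by induction, in the category of modules commuting with one more cluster variable.

Several ideas are adapted from other settings. Finite generation through a polyhedral cone of leading terms goes back to Caldero (\cite{Cal02}); see also \cite{GHKK18}. Knutson and Tao singled out extremal points of a multiplicity polytope as its rigid points (\cite{KT99}). Walking along the boundary of a cone follows the approach of Hacon and McKernan to the Sarkisov program (\cite{HM13}). Lemma~\ref{lem:bongartz} is a monoidal form of Bongartz completion (compare \cite{CL20}), modelled on the operators $\mathscr K_i$ of \cite{KKOP26}. The last condition in (i) has an additive counterpart for dense $g$-vector fans (\cite{PY23}).

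Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:cone} constructs the cone of simple modules, and Section~\ref{sec:dom} studies the dominance relation. Section~\ref{sec:comm} treats the modules commuting with a part of a seed. Section~\ref{sec:min} proves that the minimal modules of $\Cw$ are cluster monomials, and Section~\ref{sec:main} deduces the main theorem.

\subsection*{Convention}
\begin{enumerate}[(i)]
\item Simple modules are taken up to isomorphism and grading shift.
\item A \emph{variable} is a cluster variable module, frozen or not.
\item A map is \emph{piecewise linear} if it is continuous and is rational and linear on each cone of a finite rational fan.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quiver Hecke algebras}
We use the notation of \cite[\S2]{KKOP26}. The Cartan matrix is symmetric and indexed by $I$, with $(\alpha_i,\alpha_i)=2$. The fundamental weights are $\La_i$, and $\rho=\sum_i\La_i$. The root lattice is $\mathsf Q$. An $R(\beta)$-module $M$ has weight $\wt M=-\beta$, and $|M|$ is the height of $\beta$. We write $M\hc N$ for the head of $M\circ N$, and set $\de(M,N)=\frac12(\La(M,N)+\La(N,M))\in\N$.

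\begin{prop}\label{prop:R}
Let $L,M,N$ be simple modules, with $L$ real.
\begin{enumerate}[\rm(i)]
\item The modules $L\hc M$ and $M\hc L$ are simple. They are isomorphic if and only if $L\circ M$ is simple, if and only if $\de(L,M)=0$. In this case $L$ and $M$ are said to commute.
\item The maximum of $\La(L,S)$ over the composition factors $S$ of $M\circ N$ is $\La(L,M)+\La(L,N)$. The same holds for $\La(\cdot,L)$.
\item If $\de(L,M)>0$, then $\de(L,S)<\de(L,M)$ for each composition factor $S$ of $L\circ M$.
\item Let $M_1,M_2,M_3$ be simple modules, at most one of which is not real. If $M_2$ commutes with $M_1$ or with $M_3$, then $M_1\circ M_2\circ M_3$ has a simple head, and
\begin{align*}
\La(M_1\hc M_2,M_3)&=\La(M_1,M_3)+\La(M_2,M_3),\\
\La(M_1,M_2\hc M_3)&=\La(M_1,M_2)+\La(M_1,M_3).
\end{align*}
\end{enumerate}
\end{prop}

For (i) and (iii), see \cite{KKKO15} and \cite[\S3.2, Corollary 4.1.2]{KKKO18}. Part (ii) is \cite[Proposition 2.6]{KKOP26}. Part (iv) is the theory of normal sequences (\cite[\S2.3]{KK19}, \cite[\S2]{KKOP23}).

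By (ii) and (iv), $\La$ and $\de$ are additive on simple convolution products, provided that either the other argument or both factors are real. We use this freely. By (ii) and (iii),
\begin{equation}\label{eq:drop}
\de(L,S)\le\max\bigl(0,\de(L,M)-n\bigr)\quad\text{for each composition factor $S$ of $L^{\circ n}\circ M$.}
\end{equation}
Every simple module is a composition factor of a product of the modules $\langle i\rangle$. Hence
\begin{equation}\label{eq:linear}
\de(L,M)\le c_L|M|,\qquad\text{where }c_L=\max_i\de(L,\langle i\rangle).
\end{equation}

\subsection{Monoidal seeds of $\Cw$ and $\Cwv$}
For an $R(\beta)$-module $M$, let
\[
\mathrm W(M)=\{\gamma\mid e(\gamma,\beta-\gamma)M\ne0\},\qquad \mathrm W^*(M)=\{\gamma\mid e(\beta-\gamma,\gamma)M\ne0\}.
\]
The category $\Cw$ is defined by $\mathrm W(M)\subset w\mathsf Q_-$, and $\Cwv\subset\Cw$ by the further condition $\mathrm W^*(M)\subset v\mathsf Q_+$. A convolution factor of a non-zero module of $\Cwv$ lies in $\Cwv$.

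For $v\le w$ and $\lambda$ dominant, the determinantial module $\dM(w\lambda,v\lambda)$ is a real simple module of $\Cwv$ of weight $w\lambda-v\lambda$. It commutes with each simple $N\in\Cwv$, and
\begin{equation}\label{eq:central}
\La\bigl(\dM(w\lambda,v\lambda),N\bigr)=-(w\lambda+v\lambda,\wt N)
\end{equation}
(\cite[\S4]{KKOP23}).

Fix a reduced expression $(i_1,\dots,i_r)$ of $w$, and let $S_1,\dots,S_r$ be its cuspidal modules. A \emph{seed of $\Cw$} means a monoidal seed $\cT=(M_k)_{k\in\mathsf J}$ in the canonical mutation class. Its frozen variables are $C_j=\dM(w\La_j,\La_j)$ for $j\in\supp w$. For $a\in\N^{\mathsf J}$, let $\cT(a)$ be the corresponding monomial. We extend $\wt$ linearly and $\La$ bilinearly to $\R^{\mathsf J}$, whose basis is denoted by $(e_k)$. The exchange matrix $\tB$ satisfies
\begin{equation}\label{eq:compat}
\wt(\tB d)=0,\qquad\La(a,\tB d)=-2\sum_{k\in\mathsf J^{\rm ex}}a_kd_k .
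\end{equation}

\begin{thm}[\cite{KKKO18,KK19,GLS13}]\label{thm:Cw}
\hfill
\begin{enumerate}[\rm(i)]
\item The ordered monomials in $[S_r],\dots,[S_1]$ form a basis of the Grothendieck ring of $\Cw$. At $q=1$ this ring is a polynomial ring, in which the variables are pairwise non-proportional irreducible elements.
\item A simple module of $\Cw$ which commutes with all members of a seed $\cT$ is a monomial of $\cT$. If it commutes with all members but one exchangeable member $M_l$, then it is a monomial of $\cT$ or of $\mu_l(\cT)$.
\end{enumerate}
\end{thm}

Call $k$ a \emph{$v$-position} if it belongs to the leftmost reduced subexpression for $v$ in $(i_1,\dots,i_r)$. Cutting that subexpression just before $k$ gives $v=v_{<k}v_{\ge k}$, and $s_{i_k}v_{\ge k}<v_{\ge k}$. Note that $\Cwv\subset\mathscr C_{w,v_{<k}}$.

\begin{thm}[{\cite[\S6, Lemma 8.1]{KKOP26}}]\label{thm:Cwv}
There is a seed $\cT_v=\cS_v\sqcup\cD_v$ of $\Cw$ with the following properties.
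\begin{enumerate}[\rm(i)]
\item $\cD_v$ consists of the modules $D_k=\dM(w\La_{i_k},v_{<k}\La_{i_k})$, where $k$ is a $v$-position.
\item $\cS_v$ is a completely admissible seed of $\Cwv$. Its frozen members commute with all simple modules of $\Cwv$. Its exchangeable members are exchangeable in $\cT_v$, and their exchange relations do not involve $\cD_v$.
\item Let $\cS$ be mutation equivalent to $\cS_v$. A simple module of $\Cwv$ which commutes with all members of $\cS$ is a monomial of $\cS$.
\end{enumerate}
\end{thm}

The families $\cS$ in (iii) are the \emph{seeds of $\Cwv$}. For each of them, $\cS\sqcup\cD_v$ is a seed of $\Cw$. By \eqref{eq:central}, the members of $\cD_v$ commute with all simple modules of $\Cwv$. The algebra $\cA$ is the subalgebra of $K$ generated by the variables of $\Cwv$.

\subsection{$g$-vectors}
Let $\cT$ be a seed of $\Cw$ and let $M\in\Cw$ be simple. The vectors $\gL_\cT(M),\gR_\cT(M)\in\Z^{\mathsf J}$ are defined by
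\[
\cT(a)\hc M\simeq\cT\bigl(a+\gL_\cT(M)\bigr),\qquad M\hc\cT(a)\simeq\cT\bigl(a+\gR_\cT(M)\bigr)\qquad(a\gg0).
\]
In particular,
\begin{equation}\label{eq:shift}
\gL_\cT\bigl(\cT(b)\hc M\bigr)=b+\gL_\cT(M).
\end{equation}
Let $E_\cT(M)$ be the set of exponents in the Laurent expansion of $[M]$ in $\cT$.

\begin{prop}[{\cite[\S3]{KK19}, \cite{KKOP24}, \cite[Theorem 2.13]{KKOP26}}]\label{prop:g}
\hfill
\begin{enumerate}[\rm(i)]
\item The vectors $\gL_\cT(M)$ and $\gR_\cT(M)$ occur in $E_\cT(M)$, each with a power of $q^{1/2}$ as coefficient. The set $E_\cT(M)$ lies in $\gL_\cT(M)+\tB\N^{\mathsf J^{\rm ex}}$ and in $\gR_\cT(M)-\tB\N^{\mathsf J^{\rm ex}}$.
\item The maps $\gL_\cT$ and $\gR_\cT$ are injective. Under a mutation, each changes by a piecewise linear bijection of $\R^{\mathsf J}$ which restricts to a bijection of $\Z^{\mathsf J}$.
\item For $b\in\N^{\mathsf J}$ we have $\La(\cT(b),M)=\La(b,\gL_\cT(M))$ and
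\[
\La(M,\cT(b))=\La(\gR_\cT(M),b)=\max_{a\in E_\cT(M)}\La(a,b).
\]
\end{enumerate}
\end{prop}

By \eqref{eq:compat}, $\tB$ has full rank. We therefore fix a translation-invariant total order on $\Z^{\mathsf J}$ in which the columns of $\tB$ are negative. Then $\gL_\cT(M)$ is the largest exponent of $[M]$, and $\gR_\cT(M)$ is the smallest. Comparing leading terms, we see that
\begin{equation}\label{eq:lead}
\text{the simple module with $\gL_\cT=\gL_\cT(M)+\gL_\cT(N)$ occurs exactly once in $M\circ N$.}
\end{equation}

\begin{lem}\label{lem:red}
Let $F\subset\cT$ contain the frozen variables, and let $M_k\in\cT\setminus F$. Then some seed containing $F$ has a member $Y$ with $\gL_\cT(Y)\in-e_k+\Z^F$. The same holds for $\gR_\cT$.
\end{lem}

\begin{proof}
The quiver of the standard seed of $\Cw$ has a maximal green sequence (\cite[\S13]{GLS11}, \cite[\S4]{SW21}). The existence of a reddening sequence passes to mutation equivalent quivers and to full subquivers (\cite{Mul16}), and also to the opposite quiver. So the quiver on $\cT\setminus F$ and its opposite have reddening sequences. At the end of such a sequence, the $g$-vectors are the negatives of the basis vectors (\cite{BDP14,NZ12}). By Proposition~\ref{prop:g}(i), the $g$-vectors for these two quivers are $\gL_\cT$ and $\gR_\cT$ modulo $\Z^F$.
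\end{proof}

\section{The cone of simple modules}\label{sec:cone}

In this section, we parametrize the simple modules of $\Cwv$ by lattice points.

\subsection{The piecewise linear structure}

\begin{lem}\label{lem:PL}
There is a bijection $a\mapsto L(a)$ from $\N^r$ to the simple modules of $\Cw$ such that, for each seed $\cT$, the maps $a\mapsto\gL_\cT(L(a))$ and $a\mapsto\gR_\cT(L(a))$ extend to piecewise linear bijections $\R^r\to\R^{\mathsf J}$ identifying the lattices.
\end{lem}

\begin{proof}
We use the $i$-box notation of \cite[\S4.1]{KKOP26}. Consider the seeds $\cT^+=(\dM[k,r\})_k$ and $\cT^-=(\dM\{1,k])_k$. We have
\[
\dM[k,r\}\simeq\dM[k^+,r\}\hc S_k,\qquad \dM\{1,k]\simeq S_k\hc\dM\{1,k^-].
\]
Hence $\gL_{\cT^+}(S_k)=e_k-e_{k^+}$ and $\gR_{\cT^-}(S_k)=e_k-e_{k^-}$, where $e_{\pm\infty}=0$. So the monomial $[S_r]^{a_r}\cdots[S_1]^{a_1}$ has largest $\cT^+$-exponent $\ell^+(a)$ and smallest $\cT^-$-exponent $\ell^-(a)$, where
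\[
\ell^\pm(a)=\sum_ka_k(e_k-e_{k^\pm}).
\]
Both maps $\ell^\pm$ are unimodular.

Fix a weight, and work over the fraction field of $\Z[q^{\pm1/2}]$. For $x,y\in\Z^r$, let $U_{x,y}$ be the space of elements of that weight whose $\cT^+$-exponents are $\le x$ and whose $\cT^-$-exponents are $\ge y$. The ordered monomials have pairwise distinct largest $\cT^+$-exponents, and pairwise distinct smallest $\cT^-$-exponents. The same is true of the simple classes. Thus each of the two bases meets each $U_{x,y}$ in a basis.

The numbers $\dim U_{x,y}$ therefore determine the set of pairs of extreme exponents of either basis. Hence the simple modules can be labelled so that $\gL_{\cT^+}(L(a))=\ell^+(a)$ and $\gR_{\cT^-}(L(a))=\ell^-(a)$. Now apply Proposition~\ref{prop:g}(ii).
\end{proof}

For $M=L(a)$, put $M^{[n]}=L(na)$. All $g$-vectors of $M^{[n]}$ are $n$ times those of $M$. By Proposition~\ref{prop:g}(iii), the functions $\La(Y,L(a))$ and $\La(L(a),Y)$ are piecewise linear in $a$ for each variable $Y$.

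\subsection{Finite generation}

\begin{lem}\label{lem:support}
Let $\cS$ be a seed of $\Cwv$ and $\cT=\cS\sqcup\cD_v$. A simple module $M\in\Cw$ lies in $\Cwv$ if and only if $\gL_\cT(M)\in\Z^\cS$.
\end{lem}

\begin{proof}
Let $M\in\Cwv$ and let $X$ be the product of the members of $\cS$. By \eqref{eq:drop} and Theorem~\ref{thm:Cwv}(iii), $X^{\circ n}\hc M$ is a monomial of $\cS$ for large $n$. So $\gL_\cT(M)\in\Z^\cS$ by \eqref{eq:shift}.

Conversely, let $g=\gL_\cT(M)\in\Z^\cS$, and take $a\in\N^\cS$ with $a+g\ge0$. By \eqref{eq:shift} and injectivity, $\cT(a)\hc M\simeq\cT(a+g)\in\Cwv$. Since $\cT(a)\otimes M$ embeds in the restriction of this module, $\mathrm W^*(M)\subset\mathrm W^*(\cT(a+g))$. Hence $M\in\Cwv$.
\end{proof}

\begin{thm}\label{thm:cone}
For each seed $\cS$ of $\Cwv$, the map $\gL$ is a bijection from the simple modules of $\Cwv$ onto the lattice points of a rational polyhedral cone $\Xi_\cS\subset\R^\cS$. The algebra $K$ is generated by finitely many simple classes, and it is left and right Noetherian.
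\end{thm}

\begin{proof}
Let $\cT=\cS\sqcup\cD_v$. By Lemma~\ref{lem:PL}, the vectors $\gL_\cT(M)$ with $M\in\Cw$ are the lattice points of a finite union of rational polyhedral cones. By \eqref{eq:lead}, they are closed under addition. So this union is convex, and hence is a rational polyhedral cone. By Lemma~\ref{lem:support}, we can take its intersection with $\R^\cS$ as $\Xi_\cS$.

The monoid $\Xi_\cS\cap\Z^\cS$ is finitely generated by Gordan's lemma. Order it first by the height of the weight, and then by the fixed total order. This is a well-order, since each weight carries finitely many simple modules. It defines a filtration of $K$ by leading exponents. The leading coefficients of the simple classes are units, so the associated graded algebra is a twisted monoid algebra of $\Xi_\cS\cap\Z^\cS$. This is a quotient of a quantum affine space over $\Z[q^{\pm1/2}]$, so it is finitely generated and Noetherian. Both properties lift to $K$.
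\end{proof}

\section{The dominance relation}\label{sec:dom}

In this section, we define minimal modules and show that $\Cwv$ is closed downwards in $\Cw$.

\subsection{Minimal modules}
For a set $\cY$ of variables, let $\cH(\cY)$ be the family of functions $\La(Y,\cdot)$ and $\La(\cdot,Y)$, with $Y\in\cY$.

\begin{definition}
For simple modules $M,N$ and $n\ge1$, we write $N\ble_\cY nM$ if $\wt N=n\wt M$ and $h(N)\le n\,h(M)$ for all $h\in\cH(\cY)$. Let $\cY$ be a finite set of variables of $\Cwv$. A simple module $M\in\Cwv$ is \emph{$\cY$-minimal in $\Cwv$} if, for each $n\ge 1$, there is only one simple module $N\in\Cwv$ with $N\ble_\cY nM$.
\end{definition}

The module $M^{[n]}$ always satisfies $M^{[n]}\ble_\cY nM$, with equalities. A $\cY$-minimal module stays minimal when $\cY$ is enlarged.

\begin{lem}\label{lem:inj}
\hfill
\begin{enumerate}[\rm(i)]
\item For a seed $\cT$ of $\Cw$, the map $u\mapsto\bigl(\wt u,(\La(e_k,u))_{k\in\mathsf J}\bigr)$ is injective on $\R^{\mathsf J}$. Hence a simple module of $\Cw$ is determined by its weight and the numbers $\La(M_k,\cdot)$.
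\item Each monomial of a seed $\cS$ of $\Cwv$ is $\cS$-minimal in $\Cwv$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u$ be in the kernel. By \eqref{eq:compat}, $u$ is supported on the frozen variables. Let $u_j$ be the coefficient of $C_j$, and put $\lambda=\sum u_j\La_j$. Then $w\lambda=\lambda$. So \eqref{eq:central} gives $(\lambda,\wt M_k)=0$ for all $k$. These weights span the same space as the weights of the $S_k$, namely $\sum_{j\in\supp w}\R\alpha_j$. Hence $u=0$. The second assertion follows from Proposition~\ref{prop:g}.

(ii) Let $M$ be a monomial of $\cS$ and let $N\ble_\cS nM$. For $Y\in\cS$, the two inequalities add up to $\de(Y,N)\le0$, so both are equalities. For $Y\in\cD_v$, the value of $\La(Y,\cdot)$ on $\Cwv$ depends only on the weight, by \eqref{eq:central}. Thus $N\simeq M^{\circ n}$ by (i).
\end{proof}

\subsection{Stability for $\Cwv$}
Let $C$ be the product of the frozen variables $C_j$ of $\Cw$. Let $\cY_0$ be the union of the seeds $\cT_v$ and $\cT_{s_j}$, $j\in\supp w$.

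\begin{prop}\label{prop:stab}
Let $M,N\in\Cw$ be simple modules with $N\ble_{\cY_0}nM$.
\begin{enumerate}[\rm(i)]
\item If $M\in\Cwv$, then $N\in\Cwv$.
\item If $C$ is a convolution factor of $M$, then $C^{\circ n}$ is a convolution factor of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u\le w$, let $\lambda$ be dominant, and put $Y=\dM(w\lambda,u\lambda)$. By Theorem~\ref{thm:Cwv}(iii), $Y$ is a monomial of $\cS_u$. In the coordinates of $\cT_u$, consider the linear form
\[
\psi(a)=\La\bigl(\gL_{\cT_u}(Y),a\bigr)+(w\lambda+u\lambda,\wt a).
\]
By \eqref{eq:central}, it vanishes on $\cS_u$. For a $u$-position $k$, put $\La'=\La_{i_k}$ and apply \eqref{eq:central} to $D_k$ and $Y$. We obtain
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi(D_k)&=(w\La'+u_{<k}\La',\,w\lambda-u\lambda)+(w\lambda+u\lambda,\,w\La'-u_{<k}\La')\\
&=2(\La',\lambda-u_{\ge k}\lambda).
\end{aligned}
\end{equation}

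(i) Take $u=v$ and $\lambda=\rho$. All the numbers \eqref{eq:psi} are positive, because $s_{i_k}v_{\ge k}<v_{\ge k}$. Put $g=\gL_{\cT_v}(N)$. By Proposition~\ref{prop:g}(iii) and Lemma~\ref{lem:support},
\[
\psi(g)\le n\,\psi\bigl(\gL_{\cT_v}(M)\bigr)=0 .
\]
Moreover, $\de(D_k,N)\le n\,\de(D_k,M)=0$. Let $X$ be the product of the members of $\cS_v$. For large $m$, the module $X^{\circ m}\hc N$ commutes with all members of $\cT_v$, so it is a monomial. By \eqref{eq:shift}, the $\cD_v$-coordinates of $g$ are non-negative. As $\psi(g)\le0$, they vanish. Now apply Lemma~\ref{lem:support}.

(ii) Take $u=s_j$ and $\lambda=\La_j$. Then $\cD_u=\{C_j\}$ and $\psi(C_j)=2$. For a simple $L\in\Cw$, let $o_j(L)$ be the least $C_j$-coordinate on $E_{\cT_u}(L)$. Proposition~\ref{prop:g}(iii) gives
\[
\La(L,Y)=(w\La_j+s_j\La_j,\wt L)-2\,o_j(L).
\]
Hence $o_j(N)\ge n\,o_j(M)$.

Let $X$ be the product of the exchangeable members of $\cT_u$. For large $m$, all composition factors of $L\circ X^{\circ m}$ are monomials of $\cT_u$. So $o_j(L)\ge0$. Since $o_j(L\circ C_i)=o_j(L)+\delta_{ij}$, we get $o_j(M)\ge1$ and $o_j(N)\ge n$ for all $j$.

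It remains to see that $o_j(L)\ge1$ makes $C_j$ a convolution factor of $L$. In this case $[C_j]$ divides $[L][X]^m$ at $q=1$. By Theorem~\ref{thm:Cw}(i), it divides $[L]$. Expand the quotient in simple classes. Multiplication by $[C_j]$ maps distinct simple classes to distinct simple classes, so $L\simeq L'\circ C_j$ for a simple $L'$.
\end{proof}

\section{Modules commuting with a part of a seed}\label{sec:comm}

In this section, we restrict the functions $\La(Y,\cdot)$ and $\La(\cdot,Y)$ to a commutant. For a subset $F$ of a seed of $\Cw$, let $X_F$ be the product of its members. Let $\cB^F$ be the set of simple modules of $\Cw$ which commute with $X_F$, or equivalently with each member of $F$.

\begin{lem}\label{lem:bongartz}
Let $F$ be a subset of a seed $\cT_0$ which contains the frozen variables. Let $\cT=(M_k)$ be any seed of $\Cw$. For large $n$, the modules $M_k\hc X_F^{\circ n}$ are monomials of a single seed obtained from $\cT_0$ by mutations outside $F$. The same holds for the modules $X_F^{\circ n}\hc M_k$.
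\end{lem}

\begin{proof}
We prove the first assertion; the proof of the second is its mirror image. Choose a mutation path from $\cT_0$ to $\cT$. Put $X=X_F^{\circ n}$ and $\kappa(Y)=Y\hc X$. By \eqref{eq:drop}, we can take $n$ so large that $\kappa(Y)\in\cB^F$ for all variables $Y$ along the path. We argue by induction along the path. The case of $\cT_0$ is clear.

Suppose that the $\kappa(M_k)$ are monomials of a seed $\cT'$ of the required kind. Let $M_l'$ be the mutation of $M_l$. For $k\ne l$, the module $(M_k\circ M_l')\circ X^{\circ2}$ has a simple head. It surjects onto
\[
M_k\circ\kappa(M_l')\circ X\simeq M_k\circ X\circ\kappa(M_l'),
\]
and hence onto $\kappa(M_k)\circ\kappa(M_l')$. In the same way, it surjects onto $\kappa(M_l')\circ\kappa(M_k)$. As $\kappa(M_k)$ is real, these two modules commute by Proposition~\ref{prop:R}(i).

Let $E\subset\cT'$ consist of $F$ and the variables which occur in some $\kappa(M_k)$ with $k\ne l$. Then $\kappa(M_l')$ commutes with each member of $E$. By \eqref{eq:shift}, $\gL_\cT(\kappa(M_k))=e_k+\gL_\cT(X)$. By \eqref{eq:lead}, $\gL_\cT$ is additive on the monomials of $\cT'$. So the span of $\gL_\cT(E)$ contains all $e_k$ with $k\ne l$, and $|E|\ge r-1$.

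By Theorem~\ref{thm:Cw}(ii), $\kappa(M_l')$ is a monomial of $\cT'$, or of the mutation of $\cT'$ at its member outside $E$. Either seed contains $E$, which completes the induction.
\end{proof}

\begin{coro}\label{cor:comm}
\hfill
\begin{enumerate}[\rm(i)]
\item Let $F$ be as above, and let $Y$ be a variable of $\Cw$. There is a seed $\cT'\supset F$ such that $\La(Y,\cdot)$ is a linear function of $\gL_{\cT'}$ on $\cB^F$. The same holds for $\La(\cdot,Y)$ and $\gR_{\cT'}$.
\item A cluster monomial of $\Cw$ which lies in $\Cwv$ is a cluster monomial of $\Cwv$.
\end{enumerate}
\end{coro}

\begin{proof}
(i) For $N\in\cB^F$, Proposition~\ref{prop:R}(iv) gives
\[
\La(Y,N)=\La(Y\hc X_F^{\circ n},N)-n\La(X_F,N).
\]
Apply Lemma~\ref{lem:bongartz} and Proposition~\ref{prop:g}(iii). The other case is symmetric.

(ii) Let $F\subset\cT_v$ consist of $\cD_v$ and the frozen members of $\cS_v$. The variables $Y$ which occur in the given monomial lie in $\Cwv$, and hence in $\cB^F$. By Lemma~\ref{lem:bongartz}, the modules $Y\circ X_F^{\circ n}$ are monomials of a single seed $\cS\sqcup\cD_v$, where $\cS$ is a seed of $\Cwv$. So the given monomial commutes with $\cS$, and Theorem~\ref{thm:Cwv}(iii) applies.
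\end{proof}

\section{Minimal modules of $\Cw$}\label{sec:min}

In this section, all seeds, variables and minimal modules are those of $\Cw$.

\subsection{Lower faces}\label{ssec:P}
Let $F$ be any subset of a seed $\cT$, and let $\cY$ be a finite set of variables containing $\cT$. Put $\cH=\cH(\cY)$ and $V=(\R\otimes\mathsf Q)\times\R^F$. For $M\in\cB^F$, define
\[
\gamma(M)=\bigl(\wt M,(\La(X,M))_{X\in F}\bigr)\in V,\qquad
\Phi(M)=\bigl(\gamma(M),(h(M))_{h\in\cH}\bigr)\in V\times\R^\cH .
\]
The map $\Phi$ is injective by Lemma~\ref{lem:inj}(i). Let $(\epsilon_h)$ be the basis of $\R^\cH$, and write $p\le p'$ if $p'-p\in\sum_h\R_{\ge0}\epsilon_h$.

Let $M,N\in\cB^F$. By Proposition~\ref{prop:R}(ii), each composition factor $S$ of $M\circ N$ lies in $\cB^F$, and
\begin{equation}\label{eq:sub}
\Phi(S)\le\Phi(M)+\Phi(N).
\end{equation}
Here the $V$-components agree because $\La(X,\cdot)=-\La(\cdot,X)$ on $\cB^F$ for $X\in F$. Equality holds in \eqref{eq:sub} if $M\circ N$ is simple.

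Let $P$ be the convex cone generated by $\Phi(\cB^F)$ and the $\epsilon_h$. It is rational polyhedral by Lemma~\ref{lem:PL}. It is pointed, since every simple module other than $\one$ has positive height. A face of $P$ is \emph{lower} if it contains no $\epsilon_h$. A point of $P$ is minimal for $\le$ exactly when it lies in a lower face. We write $G(M)$ for the smallest face containing $\Phi(M)$, and we say that $M$ \emph{lies on} a face if $\Phi(M)$ does.

\begin{lem}\label{lem:lower}
\hfill
\begin{enumerate}[\rm(i)]
\item For each rational $p\in P$, there are $n\ge1$ and $N\in\cB^F$ with $\Phi(N)\le np$. If $p$ lies in a lower face, then $\Phi(N)=np$.
\item A module $M\in\cB^F$ is $\cY$-minimal if and only if $G(M)$ is lower.
\item If $M$ and $N$ lie on a common lower face, then $M\circ N$ is simple.
\item Let $L\in\cB^F$ be a $\cY$-minimal cluster monomial. The simple modules on $G(L)$ are the monomials in the variables occurring in $L$, and the images of these variables generate $G(L)$.
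\end{enumerate}
\end{lem}

\begin{proof}
(i) A multiple of $p$ is $\ge\sum_i\Phi(M_i)$ for some $M_i\in\cB^F$. Let $N$ be a composition factor of their product, and use \eqref{eq:sub}.

(ii) Since $F\subset\cY$, the relation $N\ble_\cY nM$ means that $N\in\cB^F$ and $\Phi(N)\le n\Phi(M)$. If $G(M)$ is lower, this forces equality, which determines $N$. Otherwise $\Phi(M)-t\epsilon_h\in P$ for some $h$ and some rational $t>0$. Then (i) gives $N\ble_\cY nM$ with $N\not\simeq M^{[n]}$.

(iii) Equality holds in \eqref{eq:sub} for every composition factor $S$. So these factors are all isomorphic, and there is only one by \eqref{eq:lead}.

(iv) The variables occurring in $L$ lie on $G(L)$, by additivity. Conversely, let $N$ lie on $G(L)$. Then $n\Phi(L)-\Phi(N)\in G(L)$ for large $n$. By (i) and (iii), there are $m$ and $N'$ with $N^{\circ m}\circ N'\simeq L^{\circ mn}$. Thus $N$ and $N'$ commute with a seed in which $L$ is a monomial. They are monomials of that seed, and they involve only the variables of $L$. The last assertion follows from (i).
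\end{proof}

\subsection{Paths of lower edges}

\begin{prop}\label{prop:key}
Let $F$ be a subset of a seed which contains the frozen variables, and let $M\in\cB^F$. If $L=M\circ X_F$ is $\cY$-minimal for some finite $\cY$, then $M$ is a cluster monomial.
\end{prop}

\begin{proof}
We use descending induction on $|F|$. If $F$ is a seed, Theorem~\ref{thm:Cw}(ii) applies.

In general, enlarge $\cY$ so that it contains a seed $\cT\supset F$, and use the notation of \S\ref{ssec:P}. By Lemmas~\ref{lem:inj}(ii) and~\ref{lem:lower}, the face $G_0=G(X_F)$ is lower and is generated by $\Phi(F)$. The face $G=G(L)$ is lower and contains $G_0$. We may assume that $M$ is not a monomial in $F$, so that $G\ne G_0$. Call a lower face \emph{good} if all simple modules on it are cluster monomials.

\smallskip\noindent
\emph{Step 1. If $G_0\subsetneq G_1\subset G_2$ are lower faces and $G_1$ is good, then $G_2$ is good.}

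By Lemma~\ref{lem:lower}(i), some simple module lies in the relative interior of $G_1$, and it is a cluster monomial. By Lemma~\ref{lem:lower}(iv) and the irreducibility of variables, its variables include $F$ and some $Y\notin F$ lying on $G_1$. Thus $F'=F\cup\{Y\}$ is a subset of a seed.

Let $N$ lie on $G_2$. By Lemma~\ref{lem:lower}(ii) and (iii), $N\in\cB^{F'}$ and $N\circ X_{F'}$ is $\cY$-minimal. The induction hypothesis shows that $N$ is a cluster monomial.

\smallskip\noindent
\emph{Step 2. There are a linear form $\chi$ on $V\times\R^\cH$ and a variable $Y$, lying in a seed with $F$, such that}
\[
\chi|_{G_0}=0,\qquad\chi(\epsilon_h)\ge0\ \ (h\in\cH),\qquad\chi(\Phi(L))\le0,\qquad\chi(\Phi(Y))<0.
\]

Let $V'$ be the span of $\gamma(\cB^F)$. By Proposition~\ref{prop:g}(iii), $\gamma$ is a linear function of $\gL_\cT$, and the resulting map $\R^{\mathsf J}\to V$ has image $V'$. This map is obtained from the injective map of Lemma~\ref{lem:inj}(i) by dropping $r-|F|$ coordinates. So $\dim V'\ge|F|$.

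Suppose first that $\gamma(F)$ does not span $V'$. Let $\chi$ be a linear form on $V$ which vanishes on $\gamma(F)$ but not on $V'$. Choose its sign so that $\chi(\gamma(L))\le0$, and extend it by zero on $\R^\cH$.

Suppose next that $\gamma(F)$ spans $V'$. Then it is a basis of $V'$. For each $h\in\cH$, subtract a linear form on $V$ from the $h$-th coordinate to obtain a form $\chi_h$ which vanishes on $G_0$. We claim that $\chi_h(\Phi(L))<0$ for some $h$. Otherwise $\Phi(L)\ge u$ for some $u$ in the span of $G_0$. For large $m$, we have $u+m\Phi(X_F)\in P$, while $\Phi(L)+m\Phi(X_F)$ lies in the lower face $G$. This forces $\Phi(L)=u$, which contradicts $G\ne G_0$. We take $\chi=\chi_h$ for an $h$ as in the claim.

In both cases $\chi\circ\Phi$ is non-zero on $\cB^F$ and vanishes on $F$. By Corollary~\ref{cor:comm}(i), it is a linear function of $\gL_{\cT'}$ or of $\gR_{\cT'}$ for some seed $\cT'\supset F$. So it is non-zero on some member $M_k$ of $\cT'\setminus F$. If this value is negative, take $Y=M_k$. If it is positive, take the variable $Y$ given by Lemma~\ref{lem:red}.

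\smallskip\noindent
\emph{Step 3. The face $G$ is good.}

Enlarge $\cY$ by a seed containing $F\cup\{Y\}$, and extend $\chi$ by zero on the new coordinates. The module $L$ is still minimal, so all the above remains valid for the new cone $P$.

The quotient of $P$ by the span of $G_0$ is the cone over a polytope $\Pi$. The non-empty faces of $\Pi$ correspond to the faces of $P$ which strictly contain $G_0$, and $\chi$ induces an affine function on $\Pi$. By Lemmas~\ref{lem:inj}(ii) and~\ref{lem:lower}(iv), the face $G(Y\circ X_F)$ is good and corresponds to a vertex $y$ with $\chi(y)<0$. The face of $\Pi$ corresponding to $G$ has a vertex $x_0$ with $\chi(x_0)\le0$.

From any vertex of a polytope, there is an edge path along which $\chi$ strictly decreases and which ends on the face where $\chi$ is least. The graph of that face is connected. Hence there is an edge path $x_0,x_1,\dots,x_s=y$ with $\chi(x_i)<0$ for all $i\ge1$.

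Each edge of this path corresponds to a lower face. Indeed, suppose that the corresponding face contains $\epsilon_h$. Since $\chi(\epsilon_h)\ge0$, the image of $\epsilon_h$ in the quotient is zero or lies on the ray of $x_0$. Then $\epsilon_h\in G$, which is impossible.

By Step~1, the edge $[x_{i-1},x_i]$ is good if $x_i$ is good, and then so is $x_{i-1}$. Starting from $y$, we find that $x_0$ is good. One more application of Step~1 shows that $G$ is good. Since $M$ lies on $G$, it is a cluster monomial.
\end{proof}

\begin{thm}\label{thm:min}
Every $\cY$-minimal simple module of $\Cw$ is a cluster monomial.
\end{thm}

\begin{proof}
Let $M$ be $\cY$-minimal, and let $N\ble_{\cY\cup\cY_0}n(M\circ C)$. By Proposition~\ref{prop:stab}(ii), $N\simeq N'\circ C^{\circ n}$. By additivity, $N'\ble_\cY nM$, which determines $N'$. Hence $M\circ C$ is $(\cY\cup\cY_0)$-minimal. Apply Proposition~\ref{prop:key} with $F$ the set of frozen variables.
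\end{proof}

\section{The cluster algebra of $\Cwv$}\label{sec:main}

In this section, we return to $\Cwv$. Fix a seed $\cS$ of $\Cwv$. Write $\Xi=\Xi_\cS$, and let $g(M)\in\Xi$ be the $g$-vector of Theorem~\ref{thm:cone}. The \emph{weight cone} is $\wt(\Xi)$. The \emph{cluster complex} is the union of the cones in $\Xi$ spanned by the $g$-vectors of the members of a seed.

By Lemma~\ref{lem:PL}, the functions in $\cH(\cY)$ extend to piecewise linear functions on $\Xi$. For a simple $M\in\Cwv$, put
\[
D_\cY(M)=\{x\in\Xi\mid\wt x=\wt M,\ h(x)\le h(M)\text{ for all }h\in\cH(\cY)\}.
\]
This set is compact. The \emph{dominance region} $D(M)$ is the intersection of the $D_\cY(M)$ over all finite sets $\cY$ of variables of $\Cwv$.

\begin{thm}\label{thm:main}
Let $v\le w$.
\begin{enumerate}[\rm(i)]
\item The following conditions on a simple module $M\in\Cwv$ are equivalent:
\begin{enumerate}[\rm(a)]
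\item $M$ is a cluster monomial of $\Cwv$;
\item $M$ is $\cY$-minimal in $\Cwv$ for some finite $\cY$;
\item $D(M)=\{g(M)\}$;
\item $M$ is real, and $g(M)$ lies in the closure of the cluster complex.
\end{enumerate}
\item For each finite set $\cY$ of variables of $\Cwv$, there is $m\ge1$ such that every simple $M\in\Cwv$ admits a cluster monomial $L$ of $\Cwv$ with $L\ble_\cY mM$.
\item Let $\beta\in\mathsf Q$ lie in the relative interior of the weight cone. Then there is $m\ge1$ such that
\[
\rk\cA_{n\beta}\le\rk K_{n\beta}\le\rk\cA_{mn\beta}\qquad\text{for all }n\ge1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (ii). Form the cone $P$ of \S\ref{ssec:P} for $F=\varnothing$ and the set $\cY\cup\cY_0$. By Theorem~\ref{thm:min} and Lemma~\ref{lem:lower}, each of its finitely many lower faces is generated by $\Phi(Y_1),\dots,\Phi(Y_s)$, for some members $Y_i$ of a seed of $\Cw$.

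Since $P$ is pointed, the set $\{p\in P\mid p\le\Phi(M)\}$ is compact, so it meets a lower face. For that face, the polytope
\[
\Bigl\{t\in\R_{\ge0}^s\Bigm|\sum_it_i\Phi(Y_i)\le\Phi(M)\Bigr\}
\]
has a vertex $t$. By Cramer's rule, $mt$ is integral for an integer $m$ which depends only on $P$. The product $L$ of the $Y_i^{\circ mt_i}$ satisfies $L\ble_{\cY\cup\cY_0}mM$. It is a cluster monomial of $\Cwv$ by Proposition~\ref{prop:stab}(i) and Corollary~\ref{cor:comm}(ii).

\smallskip
(i) (a)$\Rightarrow$(b) is Lemma~\ref{lem:inj}(ii).

(b)$\Rightarrow$(a). By Proposition~\ref{prop:stab}(i), $M$ is $(\cY\cup\cY_0)$-minimal in $\Cw$. Apply Theorem~\ref{thm:min} and Corollary~\ref{cor:comm}(ii).

(b)$\Rightarrow$(c). The set $D_\cY(M)$ is a finite union of rational polytopes with only one rational point. So it is a point.

(c)$\Rightarrow$(d). Each composition factor $S$ of $M\circ M$ has $\frac12g(S)\in D(M)$. So $M$ is real, by \eqref{eq:lead}. Exhaust the variables by an increasing sequence of finite sets $\cY$. The compact sets $D_\cY(M)$ decrease to $\{g(M)\}$, and each meets the cluster complex by (ii).

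(d)$\Rightarrow$(a). We may assume $M\not\simeq\one$. Put $g=g(M)$. Let $N\in\Cwv$ be simple and let $n>c_M|N|$. By \eqref{eq:lead}, \eqref{eq:drop} and \eqref{eq:linear}, the simple module with $g$-vector $g(N)+(n-1)g$ commutes with $M$. Therefore
\begin{equation}\label{eq:factor}
\text{$M$ is a convolution factor of the simple module with $g$-vector $g(N)+ng$.}
\end{equation}
Fix a rational $\varepsilon\in(0,1)$ with $(1-\varepsilon)/\varepsilon>2c_M|M|$. Take a rational point $x$ of the cluster complex close to $g$, and write $x=(1-\varepsilon)g+\varepsilon y$. Since $\Xi$ is polyhedral, $y$ lies in $\Xi$ and has height at most $2|M|$, provided $x$ is close enough.

Clear denominators and apply \eqref{eq:factor}. We find that $M$ is a convolution factor of a cluster monomial. So $M$ commutes with a seed, and Theorem~\ref{thm:Cwv}(iii) applies.

\smallskip
(iii) The first inequality follows from \eqref{eq:AKU}. Let $X$ be the product of the members of $\cS$, and let $c$ be $c_X$ times the height of $-\beta$. By \eqref{eq:drop}, \eqref{eq:linear} and Theorem~\ref{thm:Cwv}(iii), we have $K_{n\beta}[X]^{cn}\subset\cA$ for all $n$.

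Since $\beta$ is interior, $l\beta-c\wt X$ lies in the weight cone for some $l\ge1$. By (ii), there are $t\ge1$ and a cluster monomial $Z$ of weight $t(l\beta-c\wt X)$. As $K$ is a domain, right multiplication by $[X]^{ctn}[Z]^n$ embeds $K_{n\beta}$ in $\cA_{(1+tl)n\beta}$.
\end{proof}

Taking $\cY=\varnothing$ gives statements which involve only weights.

\begin{coro}\label{cor:weights}
\hfill
\begin{enumerate}[\rm(i)]
\item There is $m\ge1$ such that $\cA_{m\beta}$ contains a cluster monomial whenever $K_\beta\ne0$. Each extremal ray of the weight cone contains the weight of a variable.
\item If $\rk K_{n\beta}=1$ for all $n\ge1$, then the simple module of $\Cwv$ of weight $\beta$ is a cluster monomial.
\end{enumerate}
\end{coro}

The next example shows that one cannot always take $m=1$ in Corollary~\ref{cor:weights}(i).

\begin{example}\label{ex:D4}
Consider type $D_4$, where non-real simple modules were found by Leclerc (\cite{Lec03}). Let $2$ be the trivalent node, and let $\theta=\La_2$ be the highest root. Take $v=s_1s_3s_4$ and $w=w_0v$. A module lies in $\Cwv$ if and only if each prefix and each suffix of its words contains the letter $2$ at least as often as any other letter.

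The only simple module of weight $-\theta$ in $\Cwv$ is the six-dimensional homogeneous module $Z$ (\cite{KR10}). Its words are $(2,a,b,c,2)$ with $\{a,b,c\}=\{1,3,4\}$. The only simple modules of $\Cwv$ involving $\alpha_2$ at most once are $\one$ and $\langle2\rangle$. So $\cA_{-\theta}=0$ unless $Z$ is a variable.

We check that $Z$ is not real. The graded character of $N=\dM(-\theta,\theta)$ is a matrix coefficient of the adjoint representation. It shows that $N$ lives in degrees $-1,0,1$, and that the concatenation of two words of $Z$ has graded multiplicity $q+q^{-1}$. The degree-one parts of these word spaces span an $R(\theta)\otimes R(\theta)$-submodule, because the generators of positive degree kill them. So $N$ is a quotient of $Z\circ Z$. No word of $N$ begins with $(2,2)$, and hence $Z\circ Z$ is not simple. Thus $\cA_{-\theta}=0\ne K_{-\theta}$, whereas $N$ is a monomial of $\cS_v$ of weight $-2\theta$.
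\end{example}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:main}(i), the reachability conjecture for $\Cwv$ is equivalent to the statement that every real simple module has a one-point dominance region. It holds whenever the cluster complex is dense in $\Xi$. We have not proved or disproved it in general.
\end{remark}

\begin{thebibliography}{CGGLSS25}

\bibitem[BY25]{BY25} H. Bao and J. Y. Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties}, arXiv:2506.10382.

\bibitem[Bi26]{Bi26} Y. Bi, \emph{Monoidal categories associated with Kac--Moody open Richardson varieties in symmetric type}, arXiv:2606.05184.

\bibitem[BDP14]{BDP14} T. Br\"ustle, G. Dupont and M. P\'erotin, \emph{On maximal green sequences}, Int. Math. Res. Not. (2014), no.~16.

\bibitem[Cal02]{Cal02} P. Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups \textbf{7} (2002).

\bibitem[CL20]{CL20} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020).

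\bibitem[CGGLSS25]{CGGLSS25} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[GLSB]{GLSB} P. Galashin, T. Lam and M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem[GLS11]{GLS11} C. Gei\ss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. \textbf{228} (2011).

\bibitem[GLS13]{GLS13} C. Gei\ss, B. Leclerc and J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013).

\bibitem[GHKK18]{GHKK18} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[HM13]{HM13} C. Hacon and J. McKernan, \emph{The Sarkisov program}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[HL10]{HL10} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

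\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem[KKKO18]{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[KK19]{KK19} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019).

\bibitem[KKOP18]{KKOP18} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categories associated with strata of flag manifolds}, Adv. Math. \textbf{328} (2018).

\bibitem[KKOP23]{KKOP23} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras II}, Proc. Lond. Math. Soc. \textbf{127} (2023).

\bibitem[KKOP24]{KKOP24} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Laurent family of simple modules over quiver Hecke algebras}, Compos. Math. \textbf{160} (2024).

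\bibitem[KKOP26]{KKOP26} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal seeds of the categories $\mathscr C_{w,v}$ over quiver Hecke algebras}, arXiv:2608.15020.

\bibitem[KL09]{KL09} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem[KR10]{KR10} A. Kleshchev and A. Ram, \emph{Homogeneous representations of Khovanov--Lauda algebras}, J. Eur. Math. Soc. \textbf{12} (2010).

\bibitem[KT99]{KT99} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[Lec03]{Lec03} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003).

\bibitem[Lec16]{Lec16} B. Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. \textbf{300} (2016).

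\bibitem[Mul16]{Mul16} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[NZ12]{NZ12} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012).

\bibitem[PY23]{PY23} P.-G. Plamondon and T. Yurikusa, \emph{Tame algebras have dense $g$-vector fans}, with an appendix by B. Keller, Int. Math. Res. Not. (2023).

\bibitem[Qin24]{Qin24} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[RRS]{RRS} N. Reading, D. Rupel and S. Stella, \emph{Dominance regions for affine cluster algebras}, preprint.

\bibitem[Rou08]{Rou08} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[RS23]{RS23} D. Rupel and S. Stella, \emph{Dominance regions for rank two cluster algebras}, Ann. Comb. \textbf{27} (2023).

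\bibitem[Sak26]{Sak26} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[SW21]{SW21} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021).

\end{thebibliography}

\end{document}
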